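# Fundamental variables and quantum cluster structures beyond positive braids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qin proved that, in finite type, the fundamental variables of the quantum cluster algebra of a positive braid are computed by the braid group action on the bosonic extension. We extend this to every symmetrizable Kac–Moody type and every braid $\sigma_u^{-1}\beta$, where $\beta$ is positive and $\sigma_u$ is the positive lift of a Weyl group element. The subalgebra attached to such a braid is a quantum upper cluster algebra, with no frozen variable inverted, and its localization is a quantum cluster algebra. The result fails when a second factor $\sigma_u^{-1}$ is allowed, already in type $A_3$. This disproves a conjecture of Kashiwara, Kim, Oh and Park.

## 1. Introduction

### 1.1. Setting

Let $C=(c_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, with Weyl group $W$, root lattice $Q$ and form $(\alpha_i,\alpha_j)=d_ic_{ij}$. Put $q_i=q^{d_i}$, $\mathbb A=\mathbb Z[q^{\pm1/2}]$ and $\mathbb K=\mathbb Q(q^{1/2})$. For homogeneous elements of a $Q$-graded algebra, write
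$$\operatorname{ad}_z(y)=zy-q^{-(\operatorname{wt}z,\operatorname{wt}y)}yz .$$

The *bosonic extension* $\widehat A$ is the $\mathbb K$-algebra with generators $f_{i,m}$ ($i\in I$, $m\in\mathbb Z$) of weight $(-1)^m\alpha_i$. Its relations are the quantum Serre relations for each fixed $m$, and
$$\operatorname{ad}_{f_{i,m}}(f_{j,p})=\delta_{ij}\delta_{p,m+1}(1-q_i^2)\qquad(m<p).$$
The subalgebras $\widehat A[m]$, $\widehat A_{\ge m}$ and $\widehat A_{<m}$ are generated by the $f_{i,p}$ with $p=m$, $p\ge m$ and $p<m$ respectively.

The braid group acts on $\widehat A$ [KKOP2]. Its generator $\sigma_i$ acts by $T_if_{i,m}=f_{i,m+1}$ and, for $j\ne i$ and $n=-c_{ij}$,
$$T_if_{j,m}=\kappa_i^{\,n}\sum_{s+t=n}(-q_i)^t f_{i,m}^{(s)}f_{j,m}f_{i,m}^{(t)},\qquad \kappa_i=\frac{q_i^{1/2}}{1-q_i^2}.\tag{1}$$
Here $f_{i,m}^{(s)}$ is the divided power. For any braid $\xi$, positive or not, put
$$\widehat A(\xi)=\widehat A_{\ge0}\cap T_\xi\widehat A_{<0}.$$
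For $u\in W$, let $\sigma_u$ be its positive lift and $T_u=T_{\sigma_u}$. For a positive braid $\beta$ with word $\mathbf i=(i_1,\dots,i_r)$, put
$$P_k=T_{i_1}\cdots T_{i_{k-1}}f_{i_k,0}.$$

We write $\overline{\mathcal A}$ and $\overline{\mathcal U}$ for the quantum cluster algebra and upper cluster algebra with frozen variables not inverted. Their localizations at the frozen variables are $\mathcal A$ and $\mathcal U$. All are over $\mathbb K$, and a subscript $\mathbb A$ denotes the integral form.

### 1.2. Previously known results

**Positive braids.** The word $\mathbf i$ defines a seed $\mathbf t(\mathbf i)$ with fundamental variables $W_1,\dots,W_r$. The main theorem of Qin [Qin2, Theorem 1.4] says that, for $C$ of finite type, $\overline{\mathcal U}(\mathbf t(\mathbf i))\cong\widehat A(\beta)$ with $W_k\mapsto P_k$. He conjectured this for all $C$ [Qin2, Conjecture 1.7]. Bi [Bi2] has since proved, for every symmetrizable $C$, that the integral form of $\widehat A(\beta)$ is isomorphic to $\overline{\mathcal A}_{\mathbb A}(\mathbf t(\mathbf i))$.

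**Other braids.** Kashiwara, Kim, Oh and Park [KKOP2, Conjecture 1] conjectured that every finite intersection
$$\bigcap_jT_{\xi_j}\widehat A_{\ge m_j}\ \cap\ \bigcap_kT_{\xi'_k}\widehat A_{\le m'_k}$$
has a quantum cluster algebra structure. This includes every $\widehat A(\xi)$. The braids $\sigma_u^{-1}\beta$ correspond to open Richardson varieties and braid varieties. The best results I know for them are the following.

- In type $ADE$, Bi [Bi1] proved that a localization of $\widehat A(\beta)\cap\widehat A_{\ge1}$ is a quantum cluster algebra whose cluster monomials lie in the global basis. This is the case $u=w_0$.
- For symmetric $C$, and $u$ below the Demazure product of $\beta$, Bi [Bi2] obtained an embedding of a quantum cluster algebra into a Grothendieck ring attached to $(u,\beta)$.
- At $q=1$, braid varieties of finite type have cluster structures [CGGLSS, GLS], and Qin [Qin1] proved quantum $\mathcal A=\mathcal U$ for their seeds. In Kac–Moody type, Bao and Ye [BY] obtained classical upper cluster structures.

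### 1.3. Results

Fix $\beta$ and $\mathbf i$. For $u\in W$, put
$$R_u=T_u\widehat A_{\ge0}\cap T_\beta\widehat A_{<0}=T_u\widehat A(\sigma_u^{-1}\beta),\qquad R_{u,\mathbb A}=R_u\cap\mathbb A\langle P_1,\dots,P_r\rangle .$$

**Theorem A.** *Let $C$ be symmetrizable, $\beta$ positive and $u\in W$ arbitrary. There is a quantum seed $\mathbf s_u$ with the following properties. It is obtained from $\mathbf t(\mathbf i)$ by explicit mutations, deleting at most $\ell(u)$ vertices and freezing their neighbours.*

1. *$R_{u,\mathbb A}=\overline{\mathcal U}_{\mathbb A}(\mathbf s_u)$ and $R_u=\overline{\mathcal U}(\mathbf s_u)$.*
2. *There is an algebra homomorphism $\pi_u:\widehat A(\beta)\to\mathcal U(\mathbf s_u)$ that is the identity on $R_u$. Each fundamental variable*
$$W_k^u:=\pi_u\big(T_{i_1}\cdots T_{i_{k-1}}f_{i_k,0}\big)$$
*is zero or a localized cluster monomial. The $W^u_k$ and the inverses of the frozen variables generate $\mathcal U_{\mathbb A}(\mathbf s_u)$. In particular,*
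$$R_{u,\mathbb A}[\text{frozen}^{-1}]=\mathcal A_{\mathbb A}(\mathbf s_u)=\mathcal U_{\mathbb A}(\mathbf s_u).$$
3. *Every cluster monomial of $\overline{\mathcal U}(\mathbf s_u)$ lies in the normalized global basis of $\widehat A$.*
4. *For $u=1$ we have $\mathbf s_1=\mathbf t(\mathbf i)$ and $W_k^1=P_k=W_k$.*

The map $\pi_u$ is itself computed from the braid action; see formula (5).

**Theorem B.** *In type $A_3$, let $u=s_1s_3$ and $\beta=(\sigma_2\sigma_1\sigma_3\sigma_2)^2$. Then $\widehat A(\sigma_u^{-2}\beta)$ is not isomorphic to any quantum cluster algebra or quantum upper cluster algebra over $\mathbb K$, whichever frozen variables are inverted. Hence Theorem A does not extend to two negative factors, and Conjecture 1 of [KKOP2] is false.*

The new results are Theorem A for $u\ne1$ and Theorem B. To my knowledge, the unlocalized equality in part 1 is new even in type $ADE$, and its localized version is new in all other types. The case $u=1$ is essentially Bi's theorem. We give a short independent proof of it because we use the exact equality $W_k=P_k$.

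For $u\neq1$, we do not claim that $\overline{\mathcal A}=\overline{\mathcal U}$ before localization. We also do not compare $\mathbf s_u$ with the seeds defined by weaves.

The main tool is Theorem 3.4, on kernels of locally nilpotent skew derivations. Its mutation pattern is modelled on Ménard's algorithm [Me, BY], and the viewpoint of invariants goes back to Leclerc [Le]. Making a skew derivation inner by localization is an idea from the deleting-derivations method [Ca]; see [Jo] for quantum tori.

## 2. Quantum seeds

A quantum seed $\mathbf s$ has a finite vertex set $V$ and an integral skew form $\Lambda$ on $\mathbb Z^V$. Each mutable vertex $k$ has a column $b_k=(b_{jk})_j\in\mathbb Z^V$, and
$$\Lambda(b_k,e_j)=\delta_{jk}\lambda_k,\qquad\lambda_k>0 .$$
This is the sign convention of [BZ] and of [Qin2, Example 5.2].

The torus $\mathcal T$ has basis $x^m$, with $x^mx^n=q^{\Lambda(m,n)/2}x^{m+n}$, and $x_j=x^{e_j}$. For $S\subset V$, let $\mathcal T_S$ be the span of the $x^m$ with $m\in\mathbb Z^S$. Mutation at $k$ replaces $x_k$ by
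$$x^v+x^{v+b_k}=(1+q^{\lambda_k/2}x^{b_k})x^v,\qquad v=-e_k+[-b_k]_+ .$$
Taking powers of this element shows that $y\in\mathcal T$ lies in the torus of $\mu_k\mathbf s$ exactly when the following condition holds.

> $(L_k)$ Write $y=\sum_nc_nx_k^n$ with $c_n\in\mathcal T_{V\setminus k}$. For each $n>0$, the coefficient $c_{-n}$ is divisible by $\Pi_{k,n}=\prod_{s=1}^n(1+q^{(2s-1)\lambda_k/2}x^{b_k})$.

The element $\Pi_{k,n}$ is central in $\mathcal T_{V\setminus k}$. We use two known results.

**Starfish theorem** ([BZ, Theorem 5.1], [Qin2, §2.1]). An element $y\in\mathcal T$ lies in $\mathcal U(\mathbf s)$ if and only if it satisfies $(L_k)$ for all mutable $k$. It lies in $\overline{\mathcal U}(\mathbf s)$ if and only if, in addition, no frozen variable occurs in it with a negative exponent. This holds over $\mathbb A$ and over $\mathbb K$.

**Freezing theorem** ([Qin1, §§2–3]). Every localized cluster monomial has the form $\sum_{n\ge0}c_nx^{g+\sum n_kb_k}$ with $c_0=1$; it is said to be *pointed at $g$*. Let $F$ be a set of mutable vertices. Keeping only the terms with $n_k=0$ for all $k\in F$ gives a localized cluster monomial for the seed obtained by freezing $F$.

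For $S\subset V$, define the *restriction* $\mathbf s|_S$ as follows. Its variables are the $x_j$ with $j\in S$. Its mutable vertices are the mutable $k\in S$ with $b_k\in\mathbb Z^S$. Restriction is transitive. It commutes with mutation at a mutable vertex of $\mathbf s|_S$, because such a mutation leaves the rows outside $S$ unchanged.

**Lemma 2.1.** *We have $\overline{\mathcal U}(\mathbf s)\cap\mathcal T_S=\overline{\mathcal U}(\mathbf s|_S)$, over $\mathbb A$ and over $\mathbb K$.*

*Proof.* Let $y\in\mathcal T_S$ and let $k$ be mutable in $\mathbf s$. If $k\notin S$, condition $(L_k)$ is vacuous. If $k$ is mutable in $\mathbf s|_S$, it is the same condition for both seeds.

Otherwise $k\in S$ and $b_{jk}\ne0$ for some $j\notin S$. A nonzero multiple of $\Pi_{k,n}$ then involves two different powers of $x_j$. So $(L_k)$ says that $x_k$ has no negative exponent in $y$. Now apply the starfish theorem. ∎

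From now on seeds are *graded*: we are given a linear map $\operatorname{wt}:\mathbb Z^V\to Q$ with $\operatorname{wt}b_k=0$. All cluster variables are then homogeneous.

Call a seed *nondegenerate* if no nonzero $v$ satisfies both $\operatorname{wt}v=0$ and $\Lambda(v,\cdot)=0$. Mutation preserves this property. A *flag* of $\mathbf s$ is a chain
$$\emptyset=V_0\subset V_1\subset\dots\subset V_r=V,\qquad |V_k\setminus V_{k-1}|\le1,$$
such that every $\mathbf s|_{V_k}$ is nondegenerate. A flag orders $V$ totally.

## 3. Kernels of locally nilpotent derivations

Fix $\gamma\in Q$ with $(\gamma,\gamma)=2d>0$, and put $\chi(y)=q^{-(\gamma,\operatorname{wt}y)}y$. A *$\gamma$-derivation* is a linear map $E$ of degree $\gamma$ such that
$$E(yy')=E(y)y'+\chi(y)E(y').$$
For $m\in\mathbb Z^V$ of weight $\gamma$, define the linear form
$$\ell_m(v)=-\frac{\Lambda(m,v)+(\gamma,\operatorname{wt}v)}{2d}.$$
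If $m$ and $n$ have weight $\gamma$, then
$$\operatorname{ad}_{x^m}(x^v)=(1-q^{2d\ell_m(v)})x^mx^v,\qquad \ell_m(m)=-1,\qquad\ell_m(n)+\ell_n(m)=-2.\tag{2}$$

**Lemma 3.1.** *Every $\gamma$-derivation $E$ of $\overline{\mathcal U}(\mathbf s)$ equals $\operatorname{ad}_\theta$ for a unique $\theta\in\mathcal T$ of weight $\gamma$. Moreover $\theta\in\mathcal U(\mathbf s)$.*

*Proof.* The maps $\chi$ and $E$ extend uniquely to the skew field of fractions, with $E(y^{-1})=-\chi(y)^{-1}E(y)y^{-1}$. They therefore preserve the torus of every seed.

Write $E(x^v)=\sum_mc_m(v)x^mx^v$, where $m$ has weight $\gamma$. The Leibniz rule gives
$$c_m(v+v')=c_m(v)+q^{2d\ell_m(v)}c_m(v').$$
The left side is symmetric in $v$ and $v'$. Taking $v'=m$ yields
$$c_m(v)=\theta_m(1-q^{2d\ell_m(v)}),\qquad\theta_m=\frac{c_m(m)}{1-q^{-2d}}.$$
If $\theta_m\ne0$, then $c_m(e_j)\ne0$ for some $j$. So only finitely many $\theta_m$ are nonzero, and $\theta=\sum\theta_mx^m$ works.

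Suppose $\theta'$ also works, in this torus or in that of a mutated seed. Put $\eta=\theta-\theta'$. Then $\eta y=\chi(y)\eta$ for all $y$ in the skew field. Taking $y=\eta$ gives $\eta^2=q^{-2d}\eta^2$, so $\eta=0$. Hence $\theta$ is unique and lies in every torus. ∎

**Lemma 3.2.** *If $E$ is locally nilpotent and $m$ is a vertex of the Newton polytope of $\theta$, then $\ell_m(e_j)\in\mathbb Z_{\ge0}$ for all $j$.*

*Proof.* Since $m$ is a vertex, the coefficient of $x^{e_j+Nm}$ in $E^N(x_j)$ is a nonzero multiple of
$$\prod_{s=0}^{N-1}\big(1-q^{2d(\ell_m(e_j)-s)}\big).$$
This coefficient vanishes for large $N$. ∎

Say that $\mathbf s$ is *adapted to $E$ with pivot $a$* if $\theta=cx^m$ with $c\neq0$ and $\ell_m(v)=v_a$ for all $v$. In that case
$$E(x^v)=(1-q^{2dv_a})\,\theta x^v,\tag{3}$$
so the kernel of $E$ on $\mathcal T$ is $\mathcal T_{V\setminus a}$.

A monomial in $\mathcal U(\mathbf s)$ has nonnegative exponents at all mutable vertices. Since $m_a=\ell_m(m)=-1$, the pivot is frozen. For the same reason, every mutable $k$ satisfies
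$$b_{ak}=\ell_m(b_k)=\lambda_km_k/2d\ \ge0.\tag{4}$$

**Lemma 3.3.** *Let $\mathbf s$ be nondegenerate and $V=V'\sqcup\{p\}$. Let $E$ be a locally nilpotent $\gamma$-derivation of $\overline{\mathcal U}(\mathbf s)$ that preserves $\overline{\mathcal U}(\mathbf s|_{V'})$.*

*(a) If $E$ vanishes on $\overline{\mathcal U}(\mathbf s|_{V'})$ and $E(x_p)\ne0$, then $\mathbf s$ is adapted with pivot $p$. Such an $E$ is unique up to a scalar.*

*(b) If $\mathbf s|_{V'}$ is adapted with pivot $a$, then one of the following holds:*

- *$a$ is frozen in $\mathbf s$, $E(x_p)=0$, and $\mathbf s$ is adapted with pivot $a$;*
- *$a$ is mutable in $\mathbf s$, $E(x_p)\ne0$, and $\mu_a\mathbf s$ is adapted with pivot $p$.*

*In case (b), $E$ is determined by its restriction to $\overline{\mathcal U}(\mathbf s|_{V'})$.*

*Proof.* Let $\theta'\in\mathcal T_{V'}$ be the element that Lemma 3.1 attaches to the restriction of $E$. Then $\operatorname{ad}_{\theta-\theta'}$ vanishes on $\mathcal T_{V'}$. By (2), every exponent $m$ of $\theta-\theta'$ satisfies
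$$\ell_m|_{\mathbb Z^{V'}}=0,\qquad \ell_m(e_p)\,m_p=-1 .$$
The largest and smallest $p$-coordinates of exponents of $\theta$ are attained at vertices of its Newton polytope. By Lemma 3.2, the largest is not positive and the smallest is not less than $-1$. Thus every exponent $m$ of $\theta-\theta'$ has $m_p=-1$ and $\ell_m(v)=v_p$.

By nondegeneracy, at most one $m$ of weight $\gamma$ has this linear form. So either $\theta=\theta'$, or $\theta=\theta'+c'x^m$ for this $m$ and some $c'\neq0$. This proves (a).

For (b), write $\theta'=cx^n$. Then $n_a=-1$, $n_p=0$ and $\ell_n(v)=v_a+\rho v_p$ for some $\rho\in\mathbb Q$.

*Case $\theta=\theta'$.* Since the monomial $\theta$ lies in $\mathcal U(\mathbf s)$, the vertex $a$ is frozen. The element $E(x_p)=c(1-q^{2d\rho})x^nx_p$ lies in $\overline{\mathcal U}(\mathbf s)$, and $n_a=-1$. This forces $\rho=0$, which gives the first alternative.

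*Case $\theta=cx^n+c'x^m$.* The last identity in (2) gives $m_a=\rho-2$. We have
$$E(x_p)=c(1-q^{2d\rho})x^nx_p+c'(1-q^{2d})x^mx_p\ne0 .$$
A negative power of $x_a$ occurs here: in the first term if $\rho\ne0$, and in the second if $\rho=0$. Hence $a$ is mutable.

Now apply $(L_a)$ to $\theta$. In a multiple of $\Pi_{a,1}$, each coset of $\mathbb Zb_a$ contains either no exponent or at least two. So $m-n\in\mathbb Zb_a$. As $(m-n)_p=-1$, we get $m=n\pm b_a$, with the sign determined by $b_{pa}$. Divisibility then forces $c'=c$. Thus $\theta=c(x^n+x^m)$ is determined by $\theta'$.

This expression is a scalar multiple of a single monomial of $\mu_a\mathbf s$. Call its exponent $\tilde m$. The two terms of the mutated variable $x_a'$ have $x_p$-exponents $0$ and $1$, so $\tilde m_p=-1$. Since $\theta\in\mathcal U(\mathbf s)$, the vertex $p$ is frozen.

The element $E(x'_a)\in\overline{\mathcal U}(\mathbf s)$ is a scalar multiple of $\theta x_a'$, which contains $x_p^{-1}$. Hence $E(x_a')=0$. Also $E(x_j)=0$ for $j\ne a,p$. So $\ell_{\tilde m}(v)$ is a multiple of $v_p$, and $\ell_{\tilde m}(\tilde m)=-1$ gives $\ell_{\tilde m}(v)=v_p$. ∎

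**Theorem 3.4.** *Let $(V_k)$ be a flag of $\mathbf s$, and put $R^k=\overline{\mathcal U}(\mathbf s|_{V_k})$. Let $E\neq0$ be a locally nilpotent $\gamma$-derivation of $\overline{\mathcal U}(\mathbf s)$ that preserves every $R^k$. Let $a_1<\dots<a_t$ be the vertices whose variables are not killed by $E$.*

1. *The seed $\mathbf s'=\mu_{a_{t-1}}\cdots\mu_{a_1}\mathbf s$ is defined, and is adapted to $E$ with pivot $a_t$.*
2. *Obtain $V_k'$ from $V_k$ by removing the last $a_j$ that it contains, if there is one. Then $(V'_k)$ is a flag of $\mathbf s'|_{V\setminus a_t}$, and*
$$R^k\cap\ker E=\overline{\mathcal U}(\mathbf s'|_{V'_k}).$$
3. *Two such derivations with the same $a_1$ are proportional.*

*Proof.* For $k$ with $a_1\in V_k$, let $a_j$ be the last of $a_1,\dots,a_t$ in $V_k$. We claim that $\mathbf s^{(k)}=\mu_{a_{j-1}}\cdots\mu_{a_1}\mathbf s$ is obtained by mutations of $\mathbf s|_{V_k}$, and that $\mathbf s^{(k)}|_{V_k}$ is adapted with pivot $a_j$.

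For the first such $k$ this is Lemma 3.3(a). Mutations of $\mathbf s|_{V_k}$ change neither the variables outside $V_k$ nor the algebras $R^l$ with $l\ge k$. They also preserve nondegeneracy on these $V_l$. So Lemma 3.3(b), applied to $\mathbf s^{(k)}|_{V_{k+1}}$, gives the inductive step. This proves part 1. The uniqueness statements in Lemma 3.3 prove part 3.

If $a_1\notin V_k$, then $E$ kills $R^k$ and the variables indexed by $V'_k=V_k$ are never mutated. Otherwise, (3) shows that $R^k\cap\ker E$ is the intersection of $\overline{\mathcal U}(\mathbf s)$ with the torus on the variables of $\mathbf s^{(k)}$ indexed by $V_k'$. The remaining mutations occur outside $V'_k$, so these are also variables of $\mathbf s'$. In both cases Lemma 2.1 gives the equality in part 2.

The sets $V'_k$ are nested and grow by at most one vertex at each step. It remains to check nondegeneracy when $V_k'=V_k\setminus a_j$. Let $v\in\mathbb Z^{V_k'}$ have weight zero and be $\Lambda$-orthogonal to $\mathbb Z^{V_k'}$. Let $m$ be the exponent of the element $\theta$ attached to $\mathbf s^{(k)}|_{V_k}$. Then $\ell_m(v)=v_{a_j}=0$, so $\Lambda(m,v)=0$. Since $m$ and $\mathbb Z^{V'_k}$ span $\mathbb Z^{V_k}$, we get $v=0$. ∎

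## 4. Positive braids

### 4.1. Quoted results

Put $w_k=s_{i_1}\cdots s_{i_k}$ and $\gamma_k=w_{k-1}\alpha_{i_k}$. Order $\mathbb Z_{\ge0}^r$ lexicographically from the right. The symbol $q^*$ denotes an unspecified power of $q^{1/2}$.

The bar involution of $\widehat A$ is the anti-automorphism that fixes the $f_{i,m}$ and inverts $q^{1/2}$. Let $\star$ be the $\mathbb K$-linear anti-automorphism $f_{i,m}\mapsto f_{i,-m}$. We use the following facts from [KKOP1] and [KKOP2, §§2–5].

- **(B1)** $T_i$ acts on weights by $s_i$, commutes with the bar involution, and has inverse $\star T_i\star$. In particular $T_i\widehat A_{\ge m}\subset\widehat A_{\ge m}$ and $T_i\widehat A_{<m}\supset\widehat A_{<m}$.
- **(B2)** $\widehat A[m]$ is presented by the Serre relations. Multiplication $\widehat A_{\ge0}\otimes\widehat A_{<0}\to\widehat A$ is bijective. If $us_i>u$, then $T_uf_{i,m}\in\widehat A[m]$, as it is a multiple of Lusztig's root vector.
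- **(B3)** $\widehat A_{\ge m}=\bigoplus_{n\ge0}f_{i,m}^n\,T_i\widehat A_{\ge m}$, a free right $T_i\widehat A_{\ge m}$-module.
- **(B4)** The ordered monomials in $P_1,\dots,P_r$ form a basis of $\widehat A(\beta)$. For $j<k$ we have $\operatorname{ad}_{P_j}(P_k)\in\mathbb K\langle P_{j+1},\dots,P_{k-1}\rangle$.
- **(B5)** The normalized global basis is bar-invariant. For suitably normalized monomials $P(\mathbf a)=q^*P_r^{a_r}\cdots P_1^{a_1}$, it contains elements $G(\mathbf a)\in P(\mathbf a)+\sum_{\mathbf a'<\mathbf a}q\mathbb Z[q]\,P(\mathbf a')$.

Let $k^+$ and $k^-$ be the next and previous positions in $\mathbf i$ carrying the letter $i_k$. Put $\epsilon_k=e_k-e_{k^-}$, where $e_{k^-}=0$ if $k^-$ does not exist. The seed $\mathbf t(\mathbf i)$ has vertex set $[1,r]$. A vertex $k$ is mutable when $k^+$ exists, and then
$$b_k=-\epsilon_k-\epsilon_{k^+}-\sum_{k<j<k^+}c_{i_ji_k}\epsilon_j .$$
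We grade and quantize this seed by
$$\operatorname{wt}\epsilon_k=\gamma_k,\qquad\Lambda(\epsilon_j,\epsilon_k)=-(\gamma_j,\gamma_k)\quad(j<k).$$

To check compatibility, let $\omega_l$ be the total weight of the terms of $b_k$ involving $\epsilon_1,\dots,\epsilon_l$. Then $\omega_l=w_l\alpha_{i_k}$ for $k\le l<k^+$, and $\omega_l=0$ otherwise. So $\operatorname{wt}b_k=0$, and
$$\Lambda(b_k,\epsilon_l)=-(\omega_{l-1}+\omega_l,\gamma_l)=2d_{i_k}(\delta_{l,k}-\delta_{l,k^+}).$$
Hence $\Lambda(b_k,e_l)=2d_{i_k}\delta_{kl}$.

The seed is nondegenerate. Indeed, if $v=\sum_{j\le k}n_j\epsilon_j$ has weight zero and $n_k\ne0$, then $\Lambda(v,\epsilon_k)=n_k(\gamma_k,\gamma_k)\neq0$. Since $\mathbf t(\mathbf i)|_{[1,k]}=\mathbf t(i_1,\dots,i_k)$, the intervals $[1,k]$ form a flag.

The following facts hold for all symmetrizable $C$; see [Qin1, §8] and [Qin2, §§3.3–3.5].

- **(W1)** $W_k$ is a cluster variable pointed at $\epsilon_k$. We have $W_1=x_1$, and $W_{1^+}$ is the mutation of $x_1$. The normalized monomials $M(\mathbf a)=q^*W_1^{a_1}\cdots W_r^{a_r}$ form a basis of $\overline{\mathcal U}_{\mathbb A}(\mathbf t(\mathbf i))$. For $j<k$ we have $\operatorname{ad}_{W_j}(W_k)\in\mathbb A\langle W_{j+1},\dots,W_{k-1}\rangle$.
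- **(W2)** The algebra of the subword $(i_j,\dots,i_k)$ embeds in that of $\mathbf i$, and its fundamental variables map to $W_j,\dots,W_k$. The induced quantization is the one defined above, because the form on $Q$ is $W$-invariant.
- **(W3)** There is a unique bar-invariant element $\mathbf L(\mathbf a)\in M(\mathbf a)+\sum_{\mathbf a'<\mathbf a}q^{-1/2}\mathbb Z[q^{-1/2}]M(\mathbf a')$. It is pointed at $\sum a_k\epsilon_k$. Every cluster monomial is one of the $\mathbf L(\mathbf a)$.

### 4.2. The case $u=1$

**Proposition 4.1.** *There is an isomorphism $\overline{\mathcal U}(\mathbf t(\mathbf i))\cong\widehat A(\beta)$ with $W_k\mapsto P_k$. It sends $\mathbf L(\mathbf a)$ to $G(\mathbf a)$.*

*Proof.* We prove the first assertion by induction on the length of the word. Assume it for $\mathbf i$, and call the common algebra $R$. Put $R^k=\mathbb K\langle P_1,\dots,P_k\rangle$. Consider the word $(i,\mathbf i)$, indexed by $0,\dots,r$, and let $\gamma=-\alpha_i$.

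By (B4), $T_i^{-1}\widehat A(\sigma_i\beta)$ is the Ore extension of $R$ by $f_{i,-1}$, with $\gamma$-derivation $E=\operatorname{ad}_{f_{i,-1}}$. By (W1) and (W2), $\overline{\mathcal U}(\mathbf t(i,\mathbf i))$, with its grading twisted by $s_i$, is the Ore extension of $R$ by $W_0$, with $\gamma$-derivation $E'=\operatorname{ad}_{W_0}$. It suffices to show that $E=E'$.

Both derivations send $P_k$ into $R^{k-1}$, so they preserve every $R^k$. They are locally nilpotent, because the $q$-Leibniz formula shows that the elements killed by a power of a $\gamma$-derivation form a subalgebra.

Let $p\geq1$ be the first position with $i_p=i$, or $p=r+1$ if there is none. Let $1\le k<p$. Then $E(P_k)=0$, since $P_k$ is a polynomial in the $f_{j,m}$ with $j\ne i$ and $m\ge0$. Also $E'(P_k)=0$, since $W_0$ is frozen for the word $(i,i_1,\dots,i_k)$ and $W_k$ is pointed at $\epsilon_k$. So we may assume $p\le r$.

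Put $n_k=-c_{i_ki}$ for $1\le k<p$. We claim that $E(P_p)$ and $E'(P_p)$ both have leading term
$$q^*(1-q_i^2)P_1^{n_1}\cdots P_{p-1}^{n_{p-1}}.$$

*The derivation $E'$.* In $\mathbf t(i,\mathbf i)$ we have $W_p=x^{\epsilon_p}+x^{\epsilon_p+b_0}$. The map $\operatorname{ad}_{W_0}$ kills the first term. It sends the second to $q^*(1-q_i^2)x^\nu$, where $\nu=\sum n_k\epsilon_k$. As $x^\nu$ is a cluster monomial, (W3) gives the claim.

*The derivation $E$.* For $0\le k<p$, put $Y_k=E(T_{i_1}\cdots T_{i_k}f_{i,0})$. Then $Y_0=1-q_i^2$ and $Y_{p-1}=E(P_p)$. With $j=i_k$ and $n=n_k$, formula (1) gives
$$Y_k=\kappa_j^{\,n}\sum_{s+t=n}(-q_j)^tq^{s(\alpha_i,\gamma_k)}P_k^{(s)}Y_{k-1}P_k^{(t)}\in R^k .$$
The element $Y_{k-1}$ has weight $w_{k-1}\alpha_i-\alpha_i$. So (B4) gives
$$P_kY_{k-1}\equiv q_j^{-n}q^{-(\alpha_i,\gamma_k)}Y_{k-1}P_k\pmod{R^{k-1}}.$$
Up to lower powers of $P_k$, the element $Y_k$ is therefore $Y_{k-1}P_k^n$ times
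$$\kappa_j^{\,n}\sum_{s+t=n}\frac{(-q_j)^tq_j^{-ns}}{[s]_{q_j}!\,[t]_{q_j}!}=\frac{\kappa_j^{\,n}q_j^{-n^2}}{[n]_{q_j}!}\prod_{s=1}^n(1-q_j^{2s})=q_j^{-n^2/2}.$$
The first equality is the $q$-binomial theorem. The claim follows.

Both derivations thus vanish on $R^{p-1}$ and not on $R^p$. By Theorem 3.4(3), $E=cE'$, and by the claim $c$ is a power of $q^{1/2}$. The two bar involutions on $R$ agree, since both fix the $P_k$. Both $q^{(\gamma,\gamma_p)/2}E(P_p)$ and $q^{(\gamma,\gamma_p)/2}E'(P_p)$ change sign under this involution. Hence $\bar c=c$, so $c=1$.

For the second assertion, apply the bar involution to (B5). We have $\overline{P(\mathbf a)}=q^*M(\mathbf a)$. By (W3), $\overline{M(\mathbf a)}$ equals $M(\mathbf a)$ plus lower terms. Bar-invariance of $G(\mathbf a)$ therefore forces $\overline{P(\mathbf a)}=M(\mathbf a)$ for all $\mathbf a$. The uniqueness in (W3) then gives $G(\mathbf a)=\mathbf L(\mathbf a)$. ∎

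## 5. Proof of Theorem A

**Lemma 5.1.**

*(a) The map $\operatorname{ad}_{f_{i,m-1}}$ preserves $\widehat A_{\ge m}$. It is locally nilpotent there, with kernel $T_i\widehat A_{\ge m}$.*

*(b) For every $u\in W$ we have $\widehat A_{\ge0}\subset T_u\widehat A_{\ge-1}$.*

*Proof.* (a) The map $\operatorname{ad}_{f_{i,m-2}}$ kills $\widehat A_{\ge m}$. Applying $T_i$ shows that $\operatorname{ad}_{f_{i,m-1}}$ kills every $y\in T_i\widehat A_{\ge m}$. It therefore sends $f_{i,m}^ny$ to $(1-q_i^{2n})f_{i,m}^{n-1}y$. Now use (B3).

(b) If $s_ju>u$, then $T_u^{-1}f_{j,m}=\star T_{u^{-1}}f_{j,-m}\in\widehat A[m]$, by (B1) and (B2). Otherwise $u=s_ju'$ with $u'<u$, and $T_u^{-1}f_{j,m}=T_{u'}^{-1}f_{j,m-1}\in\widehat A[m-1]$. ∎

Identify $R=\widehat A(\beta)$ with $\overline{\mathcal U}(\mathbf t(\mathbf i))$ by Proposition 4.1. All inductions below run along a fixed reduced word for $u$.

### Step 1. The seed

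Let $\beta_k=\sigma_{i_1}\cdots\sigma_{i_k}$ and $R_u^k=T_u\widehat A_{\ge0}\cap T_{\beta_k}\widehat A_{<0}$. We construct a restriction $\mathbf s_u$ of a seed mutation equivalent to $\mathbf t(\mathbf i)$, with a flag $(V_k)$ such that
$$R_u^k=\overline{\mathcal U}(\mathbf s_u|_{V_k})\qquad(0\le k\le r).$$
For $u=1$, take $\mathbf t(\mathbf i)$ and $V_k=[1,k]$.

Suppose $\mathbf s_u$ is constructed and $us_i>u$. Put $z=T_uf_{i,-1}$ and $E=\operatorname{ad}_z$. The weight $\gamma=-u\alpha_i$ of $z$ satisfies $(\gamma,\gamma)=2d_i$.

By Lemma 5.1(a), $E$ is a locally nilpotent $\gamma$-derivation of $T_u\widehat A_{\ge0}$ with kernel $T_{us_i}\widehat A_{\ge0}$. By (B1) and (B2),
$$z\in\widehat A[-1]\subset T_{\beta_k}\widehat A_{<0}.$$
So $E$ preserves each $R^k_u$, and $R_u^k\cap\ker E=R^k_{us_i}$.

If $E$ vanishes on $R_u$, put $\mathbf s_{us_i}=\mathbf s_u$ and keep the flag. Otherwise, Theorem 3.4 gives an adapted seed $\mathbf s'$, mutation equivalent to $\mathbf s_u$, with pivot $a$. Put $\mathbf s_{us_i}=\mathbf s'|_{V\setminus a}$, with the flag $(V_k')$. Mutations of a restriction lift to the ambient seed, so this completes the induction.

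Write $\mathbf s_u=\mathbf s|_S$, with $\mathbf s$ mutation equivalent to $\mathbf t(\mathbf i)$. Then $R_u=R\cap\mathcal T_S$, and (W1) gives $\mathbb A\langle P_1,\dots,P_r\rangle=\overline{\mathcal U}_{\mathbb A}(\mathbf s)$. Lemma 2.1 over $\mathbb A$ now proves part 1.

Every cluster monomial for $\mathbf s_u$ is a cluster monomial for $\mathbf t(\mathbf i)$. So (W3) and Proposition 4.1 prove part 3.

### Step 2. The initial homomorphism

We construct $\pi_u$ on a larger algebra, which contains the elements $z$ of Step 1.

Each $E_j=\operatorname{ad}_{f_{j,-1}}$ preserves $R$. Hence $\mathcal B=R\cdot\widehat A[-1]$ is a subalgebra of $\widehat A$. By (B2), it is $R\otimes\widehat A[-1]$ as a vector space. By Lemma 3.1, $E_j=\operatorname{ad}_{\theta_j}$ on $R$ for some $\theta_j\in\mathcal U(\mathbf t(\mathbf i))$ of weight $-\alpha_j$.

The $\theta_j$ satisfy the Serre relations. To see this, let $\mathsf S$ be the Serre polynomial for $i\ne j$. It is skew-primitive [Ja, Lemma 4.10]. Therefore, on $R$,
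$$\operatorname{ad}_{\mathsf S(\theta_i,\theta_j)}=\mathsf S(E_i,E_j)=\operatorname{ad}_{\mathsf S(f_{i,-1},f_{j,-1})}=0.$$
The weight of $\mathsf S(\theta_i,\theta_j)$ is $s_i(\alpha_i-\alpha_j)$, which has positive norm. The uniqueness in Lemma 3.1 gives $\mathsf S(\theta_i,\theta_j)=0$.

So $f_{j,-1}\mapsto\theta_j$ defines a homomorphism $\varphi$ on $\widehat A[-1]$. For $y\in R$ and $h\in\widehat A[-1]$, put $\pi_1(yh)=y\varphi(h)$. This map is left $R$-linear. It turns left multiplication by $f_{j,-1}$ into left multiplication by $\theta_j$, because both elements induce $E_j$ on $R$. Hence $\pi_1:\mathcal B\to\mathcal U(\mathbf t(\mathbf i))$ is a graded algebra homomorphism, equal to the identity on $R$. With Proposition 4.1, this gives part 4.

### Step 3. The homomorphism $\pi_u$

Put $\mathcal B_u=\mathcal B\cap T_u\widehat A_{\ge-1}$. By Lemma 5.1(b), it contains $R$. We construct a graded homomorphism $\pi_u:\mathcal B_u\to\mathcal U(\mathbf s_u)$ with two properties:

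- $\pi_u$ is the identity on $R_u$;
- each $\pi_u(P_k)$ is zero or a localized cluster monomial.

Step 2 does this for $u=1$.

Let $us_i>u$, and keep the notation of Step 1. We have $\mathcal B_{us_i}\subset\mathcal B_u$. If $E$ vanishes on $R_u$, let $\pi_{us_i}$ be the restriction of $\pi_u$.

Otherwise, work in the adapted seed $\mathbf s'$ with pivot $a$. The element $z$ lies in $\mathcal B_u$, and $\operatorname{ad}_{\pi_u(z)}=E$ on $R_u$. By Lemma 3.1, $\pi_u(z)=\theta$.

The key observation is that $z=T_{us_i}f_{i,-2}$. By Lemma 5.1(a), $\operatorname{ad}_z$ is therefore locally nilpotent on $T_{us_i}\widehat A_{\ge-1}$. Hence, for $y\in\mathcal B_{us_i}$, some power of $\operatorname{ad}_\theta$ kills $\pi_u(y)$.

On the other hand, (3) gives
$$\operatorname{ad}_\theta^N(x^v)=\prod_{s=0}^{N-1}\big(1-q_i^{2(v_a-s)}\big)\,\theta^Nx^v .$$
This is never zero when $v_a<0$, and distinct $v$ give distinct monomials. So **$\pi_u(y)$ contains no negative power of $x_a$**. We may thus define
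$$\pi_{us_i}(y)=\pi_u(y)\big|_{x_a=0}\qquad(y\in\mathcal B_{us_i}).$$
This is a graded homomorphism, and it is the identity on $R_{us_i}\subset\mathcal T_{V\setminus a}$. If $k$ is mutable in $\mathbf s_{us_i}$, then $b_{ak}=0$, so $(L_k)$ survives the substitution $x_a=0$. The image therefore lies in $\mathcal U(\mathbf s_{us_i})$.

Suppose that $\pi_u(P_k)$ is a localized cluster monomial, pointed at $g$ in $\mathbf s'$. Then $g_a\ge0$, and (4) says that $b_{al}\ge0$ for all mutable $l$. If $g_a>0$, then $\pi_{us_i}(P_k)=0$.

If $g_a=0$, setting $x_a=0$ is the operation in the freezing theorem for $F=\{l:b_{al}\ne0\}$. The seed obtained by freezing $F$ is $\mathbf s_{us_i}$ with an extra isolated frozen vertex $a$, and $x_a$ does not occur in the result. So $\pi_{us_i}(P_k)$ is a localized cluster monomial for $\mathbf s_{us_i}$. This completes the induction.

Finally,
$$\overline{\mathcal U}_{\mathbb A}(\mathbf s_u)=R_{u,\mathbb A}=\pi_u(R_{u,\mathbb A})\subset\mathbb A\langle W_1^u,\dots,W_r^u\rangle\subset\mathcal A_{\mathbb A}(\mathbf s_u)\subset\mathcal U_{\mathbb A}(\mathbf s_u).$$
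Inverting the frozen variables proves part 2. ∎

**Remark.** When $E\ne0$ on $R_u$, the recursion can be written without reference to a seed. With $z=T_uf_{i,-1}$, it is the finite sum
$$\pi_{us_i}(y)=\sum_{N\ge0}\frac{(-1)^Nq_i^{N(N-1)}}{(1-q_i^2)\cdots(1-q_i^{2N})}\;\pi_u(z)^{-N}\,\pi_u(\operatorname{ad}_z^Ny).\tag{5}$$
Indeed, by the $q$-binomial theorem, the right side multiplies each monomial $x^v$ of $\pi_u(y)$ by $\prod_{s=0}^{v_a-1}(1-q_i^{2s})=\delta_{v_a,0}$.

## 6. Proof of Theorem B

Let $C$ be of type $A_3$, with $d_i=1$. Let $\mathbf i=(2,1,3,2,2,1,3,2)$ and $u=s_1s_3$. Put
$$G=T_u^2\widehat A_{\ge0}\cap T_\beta\widehat A_{<0}\ \cong\ \widehat A(\sigma_u^{-2}\beta).$$
Since $T_1$ fixes $f_{3,m}$ and $T_3$ fixes $f_{1,m}$, Lemma 5.1(a) gives
$$R_u=R_{s_1}\cap R_{s_3},\qquad G=R_u\cap\ker\operatorname{ad}_{f_{1,0}}\cap\ker\operatorname{ad}_{f_{3,0}}.$$

### Step 1. A seed for $R_u$

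The columns of $\mathbf t=\mathbf t(\mathbf i)$ are
$$b_1=e_2+e_3-e_4,\qquad b_2=e_5-e_1-e_6,\qquad b_3=e_5-e_1-e_7,$$
$$b_4=e_1-e_5,\qquad b_5=e_4+e_6+e_7-e_2-e_3-e_8.$$

By the proof of Proposition 4.1, the first variable not killed by $\operatorname{ad}_{f_{1,-1}}$ is $x_2$. The vertex $2$ becomes mutable in $\mathbf t|_{[1,k]}$ at $k=6$, and $6$ is frozen in $\mathbf t$. So Lemma 3.3 shows that $\mu_2\mathbf t$ is adapted with pivot $6$. In the same way, $\mu_3\mathbf t$ is adapted to $\operatorname{ad}_{f_{3,-1}}$ with pivot $7$.

The mutations $\mu_2$ and $\mu_3$ commute, and $b_{63}=b_{72}=0$. So, in the seed $\mu_2\mu_3\mathbf t$, the algebras $R_{s_1}$ and $R_{s_3}$ consist of the elements of $\widehat A(\beta)$ free of $x_6$ and of $x_7$ respectively. By Lemma 2.1,
$$R_u=\overline{\mathcal U}(\mathbf s),\qquad\mathbf s=(\mu_2\mu_3\mathbf t)|_{\{1,2,3,4,5,8\}}.$$

From now on $x_j$ and $b_k$ refer to $\mathbf s$. The vertices $2,3,8$ are frozen, all $\lambda_k=2$, and
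$$b_1=2e_5-e_2-e_3-e_4,\qquad b_4=e_1-e_5,\qquad b_5=e_2+e_3+e_4-2e_1-e_8 .$$
The weights are:

| variable | $x_1,\ x_5$ | $x_2$ | $x_3$ | $x_4$ | $x_8$ |
|---|---|---|---|---|---|
| weight | $\alpha_2$ | $-\alpha_1$ | $-\alpha_3$ | $\alpha_1+2\alpha_2+\alpha_3$ | $0$ |

For a monomial $x^v$, write $a=-v_1$ and $a'=-v_5$. Then
$$(\alpha_1,\operatorname{wt}v)=a+a'-2v_2,\qquad(\alpha_3,\operatorname{wt}v)=a+a'-2v_3.\tag{6}$$
Call an element *balanced* if both numbers vanish on all its monomials.

Let $H\supset R_u$ be the algebra of elements of $\mathcal T$ that satisfy $(L_1)$ and $(L_5)$ and have nonnegative frozen exponents.

**Observation.** *Let $0\ne y\in H$, and suppose that $a+a'\ge0$ on all its monomials. Let $N$ and $N'$ be the maxima of $a$ and $a'$ on these monomials. Then $N=N'\ge0$. On the terms with $a=N$, the extreme values of $a'$ are $-N$ and $N$.*

To prove this, suppose $N>0$. By $(L_1)$, the values of $a'$ on the terms with $a=N$ span an interval of length at least $2N$. They are at least $-N$, so $N'\ge N$. Symmetrically, $N'>0$ implies $N\ge N'$. If $N,N'\le0$, then $a=a'=0$ throughout. The Observation follows.

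In particular, some monomial of $y$ has $a+a'=0$. By (6), no nonzero homogeneous element of $R_u$ has a weight that pairs positively with $\alpha_1$ or with $\alpha_3$.

### Step 2. $G$ is the balanced part of $R_u$

For adjacent $i,j$, formula (1) and (B1) give $T_iT_jf_{i,0}=f_{j,0}$. So $T_2T_1T_3T_2$ exchanges $f_{1,0}$ and $f_{3,0}$, and $T_\beta$ fixes both.

Let $j\in\{1,3\}$ and $f=f_{j,0}$. Let $0\ne y\in R_u$ be homogeneous, and put $n=(\alpha_j,\operatorname{wt}y)$. The element $f$ is the last vector $P_9$ of the word $(\mathbf i,j)$. So (B4) gives
$$yf-q^{-n}fy\in\widehat A(\beta),\qquad yf\notin\widehat A(\beta).$$

If $\operatorname{ad}_f(y)=0$, the first element equals $(1-q^{-2n})yf$. Hence $n=0$.

Conversely, let $n=0$. Then $\operatorname{ad}_f(y)=fy-yf$ lies in $\widehat A(\beta)$. It also lies in $T_u\widehat A_{\ge0}$, by Lemma 5.1(a) and $f=T_uf_{j,-1}$. It is thus an element of $R_u$ whose weight pairs with $\alpha_j$ to $2$. By Step 1, it is zero.

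### Step 3. The structure of $G$

Put
$$D=x_4,\qquad F=x_8,\qquad t=x^{-b_4},\qquad L=x^{-b_4}+x^{-b_4-b_1}+x^{-b_4-b_1-b_5}.$$
The element $L$ is the familiar loop element of the Kronecker cluster algebra on the vertices $1,5$. Since $e_8=-b_1-2b_4-b_5$, we have
$$L=t+Ft^{-1}+x^{e_2+e_3+e_4-e_1-e_5}.$$
The starfish theorem shows that $L\in R_u$. The elements $L,F,D$ are balanced, so they lie in $G$. Compatibility of the seed gives
$$Ft=tF,\qquad FL=LF,\qquad DL=q^2LD,\qquad DF=q^4FD.$$

*Every balanced $y\in H$ lies in $\bigoplus_{n\in\mathbb Z}\mathbb K[L,F]D^n$.* We induct on the number $N$ of the Observation. If $N=0$, then $y$ involves only $F$ and $D^{\pm1}$.

Let $N>0$. By $(L_1)$ and the Observation, the part of $y$ with $a=N$ equals $(x^{-b_4}+x^{-b_4-b_1})^Nc$, where $c$ is free of $x_1$ and $x_5$. As $c$ is balanced, it is also free of $x_2$ and $x_3$. It is polynomial in $F$ because $y$ is. So $y-L^Nc$ is a balanced element of $H$, and it is zero or has smaller $N$. This completes the induction.

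The algebra $G$ is graded by weight, with $\operatorname{wt}L=\operatorname{wt}F=0$ and $\operatorname{wt}D\ne0$. Hence $G$ is spanned by the elements $g(L,F)D^n$ that satisfy $(L_4)$. Put
$$h_s=1+q^sL+q^{2s}F.$$

For $n>0$, the coefficient of $x_4^{-n}$ in $g(L,F)D^{-n}$ is $g(t+Ft^{-1},F)$. Condition $(L_4)$ forces it to vanish at $t=-q^{2s-1}$ for $1\le s\le n$. Therefore $h_{-1}h_{-3}\cdots h_{1-2n}$ divides $g$.

Conversely, put $D'=h_{-1}D^{-1}\in H$. Its $x_4^{-1}$-coefficient is $(1+q^{-1}t)(1+q^{-1}Ft^{-1})$. So $D'$ satisfies $(L_4)$ and lies in $G$. Its powers are $D'^n=h_{-1}h_{-3}\cdots h_{1-2n}D^{-n}$.

The elements $L$ and $F$ are algebraically independent, because $t+Ft^{-1}$ and $F$ are. We have proved that $G=\bigoplus_{n\in\mathbb Z}G_n$, where
$$G_0=\mathbb K[L,F],\qquad G_n=G_0D^n,\qquad G_{-n}=G_0D'^n\quad(n>0),$$
and $DD'=h_1$, $D'D=h_{-1}$.

### Step 4. Normal elements and automorphisms

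Let $\tau$ be the automorphism of $G_0$ with $\tau L=q^2L$ and $\tau F=q^4F$. Then $\tau h_s=h_{s+2}$, and $yg=\tau^n(g)y$ for $y\in G_n$ and $g\in G_0$.

*Every normal element of $G$ lies in $G_0$.* Let $y\neq0$ satisfy $yG=Gy$, and write $yL=L'y$. Since $G$ is a $\mathbb Z$-graded domain, $L'\in G_0$. A nonzero component of $y$ in degree $n$ then gives $L'=q^{2n}L$. So $y$ is homogeneous, say $y=gD^n$ with $g\in G_0$ and $n\in\mathbb Z$.

From $yD\in G_0Dy$ we see that $\tau(g)$ divides $g$. Hence $\tau(g)$ is a scalar multiple of $g$. From $yD'\in G_0D'y$ we then see that $h_{-1}$ divides $h_{2n-1}$. Hence $n=0$.

*The square of every $\mathbb K$-automorphism $\psi$ of $G$ fixes $G_0$ pointwise.* The elements $L$ and $F$ are normal, so the normal elements generate $G_0$. Thus $\psi(G_0)=G_0$.

We have $\psi(D)L\in G_0\psi(D)$. As above, $\psi(D)$ is therefore homogeneous, of some degree $n$, and $\psi\tau\psi^{-1}=\tau^n$. Then $\psi(D')$ has degree $-n$, and surjectivity forces $n=\pm1$.

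So $\psi^2$ commutes with $\tau$ and preserves each $G_n$. It rescales the generators $D$ and $D'$ of the free $G_0$-modules $G_{\pm1}$. Hence it rescales $DD'=1+qL+q^2F$. The three summands lie in different eigenspaces of $\tau$, and $\psi^2(1)=1$. Therefore $\psi^2$ fixes $L$ and $F$.

### Step 5. The contradiction

Suppose $G$ is a quantum cluster algebra or upper cluster algebra, with some set of frozen variables inverted. Then $G$ lies between the quantum affine space and the quantum torus of a seed. It also lies between the quantum affine space on $L,F,D$ and its torus. Comparing Gelfand–Kirillov dimensions shows that the seed has exactly three vertices.

Its skew form $\Lambda$ therefore has a nonzero null vector $v\in\mathbb Z^3$. By compatibility, $v$ is supported on frozen vertices and is not in the rational span of the exchange columns. Choose a linear map $\phi:\mathbb Z^3\to\mathbb Z$ that vanishes on these columns and has $\phi(v)\ne0$.

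The automorphism $x^m\mapsto2^{\phi(m)}x^m$ rescales every cluster variable, so it restricts to an automorphism of $G$. Its square moves some frozen variable. Frozen variables are normal, so this contradicts Step 4. ∎
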